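\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gw}{e^{-\frac{|x|^2}{4}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Integral gap theorems]{Integral gap theorems for embedded $\lambda$-hypersurfaces and mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical gap theorems for self-shrinkers and $\lambda$-hypersurfaces assume a pointwise bound on the second fundamental form $A$. We show that for embedded hypersurfaces the gap already holds in the mean, with the same constant. First, we prove a sharp spectral inequality on every non-flat properly embedded $\lambda$-hypersurface. It implies that the Gaussian average of $|A|^2$ on a non-flat embedded self-shrinker is at least $1/2$, with equality only for generalized cylinders. Second, we prove that the same bound holds, on average over scales, at every singular point at the first singular time of a closed embedded mean curvature flow. This holds in all dimensions and requires no assumption on the type of the singularity, or on the regularity or multiplicity of its tangent flows.
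\end{abstract}

\maketitle

\section{Introduction}

A hypersurface $\Sigma^n\subset\R^{n+1}$ with unit normal $\bn$ and mean curvature $H$ is a \emph{$\lambda$-hypersurface} if
\begin{equation}\label{eq:lambda}
H-\frac{\ip{x}{\bn}}{2}=\lambda
\end{equation}
for a constant $\lambda$. These are the critical points of the Gaussian isoperimetric problem \cite{MR,CW}. For $\lambda=0$ they are the self-shrinkers, which model the singularities of mean curvature flow (``MCF''). Throughout the paper, $\Sigma$ is a smooth properly embedded hypersurface which is the boundary of an open set $\Omega$, and $\bn$ points out of $\Omega$.

\begin{example}\label{ex}
Every hyperplane satisfies \eqref{eq:lambda} for some $\lambda$. For $1\le k\le n$ and any $\lambda$, so does the \emph{generalized cylinder} $\mathbb{S}^k(r)\times\R^{n-k}$ with $r=\sqrt{\lambda^2+2k}-\lambda$. On it,
\[
|A|^2=\frac{k}{r^2}=\frac12+\frac{\lambda}{r}.
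\]
\end{example}

Le and Sesum \cite{LS} and Cao and Li \cite{CL} proved that a self-shrinker with polynomial volume growth and $|A|^2\le 1/2$ is a hyperplane or a generalized cylinder. Guang \cite{G} extended this to $\lambda$-hypersurfaces satisfying $|A|^2+|\lambda||A|\le 1/2$. Later work has enlarged the pinching range; see \cite{DX,LZ2}. In all these results the curvature is bounded at every point, and for this reason they say little about singularities near which the curvature concentrates on small sets.

It is natural to ask whether the gap holds for the Gaussian average of $|A|^2$. Lower bounds for the Gaussian integral of $|A|^2$ were recently studied by Li and Zhao \cite{LZ1}, who proposed that the round sphere is extremal. Perdomo \cite{P} raised a similar question for minimal hypersurfaces of spheres. For immersed self-shrinkers the answer is negative (Remark \ref{rem:AL}). We show that it is positive for embedded ones, and more generally for singularities of embedded flows.

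\vspace{3mm}
Embeddedness enters through the \emph{interior and exterior ball curvatures}
\begin{equation}\label{eq:mu}
\mu_\pm(x)=\max\Big\{0,\ \sup_{y\in\Sigma\setminus\{x\}}\pm\frac{2\ip{x-y}{\bn(x)}}{|x-y|^2}\Big\}.
\end{equation}
Thus $1/\mu_+(x)$ is the radius of the largest ball in $\Omega$ touching $\Sigma$ at $x$, and $1/\mu_-(x)$ is the corresponding radius outside $\Omega$. Set
\begin{equation}\label{eq:q}
q=|A|^2-\frac12-\lambda(\mu_+-\mu_-).
\end{equation}
For self-shrinkers, $q=|A|^2-1/2$. On a generalized cylinder we have $\mu_+=1/r$ and $\mu_-=0$, so $q\equiv0$ for every $k$ and $\lambda$.

Our first result is a spectral inequality.

\begin{theorem}\label{thm:spec}
Let $\Sigma^n\subset\R^{n+1}$ be a properly embedded $\lambda$-hypersurface which is not a hyperplane. Then
\begin{equation}\label{eq:spec}
\int_\Sigma\big(|\nabla\phi|^2+q\,\phi^2\big)\gw\ge0
\end{equation}
for every compactly supported Lipschitz function $\phi$.
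\end{theorem}

It leads to the following gap theorem.

\begin{theorem}\label{thm:gap}
Let $\Sigma^n\subset\R^{n+1}$ be a connected properly embedded $\lambda$-hypersurface with polynomial volume growth which is not a hyperplane. Suppose that the positive part of $q\,\gw$ is integrable. Then $q\,\gw$ is integrable and
\[
\int_\Sigma q\,\gw\ge0 .
\]
Equality holds if and only if $\Sigma$ is a generalized cylinder.
\end{theorem}

\begin{corollary}\label{cor:shrinker}
Let $\Sigma^n\subset\R^{n+1}$ be a connected properly embedded self-shrinker with polynomial volume growth which is not a hyperplane.
\begin{itemize}
\item[(1)] We have
\[
\int_\Sigma|A|^2\gw\ge\frac12\int_\Sigma\gw,
\]
with equality only for generalized cylinders.
\item[(2)] If $\Sigma$ is closed, then $\int_\Sigma|A|^2\gw$ is at least its value on $\mathbb{S}^n(\sqrt{2n})$, with equality only for that sphere.
\item[(3)] For every $R>2\sqrt n$, there is a point of $\Sigma\cap B_R$ where
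\[
|A|^2\ge\frac12-\frac{2n}{R^2}.
\]
\end{itemize}
\end{corollary}

\begin{remark}
For $\lambda\neq0$, Theorem \ref{thm:gap} is an integral counterpart of the gap theorem in \cite{G}. It is not a formal generalization, because $\mu_\pm$ are not local quantities. On the other hand, it is sharp on all the cylinders in Example \ref{ex}. A nonlocal term cannot be avoided in Theorem \ref{thm:spec}: the boundary of the slab $\{|x_1|<2|\lambda|\}$ is a $\lambda$-hypersurface for $\lambda<0$, and on it both $A$ and $q$ vanish.
\end{remark}

\vspace{3mm}
Next, we turn to the flow. Let $M_t\subset\R^{n+1}$, $t\in[0,T)$, be a smooth MCF of closed embedded hypersurfaces. For $x_0\in\R^{n+1}$, put
\[
\Phi(x,t)=\big(4\pi(T-t)\big)^{-\frac n2}e^{-\frac{|x-x_0|^2}{4(T-t)}},\qquad
\Theta=\lim_{t\to T}\int_{M_t}\Phi .
\]
We call $(x_0,T)$ \emph{singular} if $|A|$ is unbounded in every space-time neighborhood of it.

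\begin{theorem}\label{thm:flow}
If $(x_0,T)$ is a singular point of a closed embedded MCF in $\R^{n+1}$, then
\begin{equation}\label{eq:flow}
\liminf_{t\to T}\ \frac{1}{|\log(T-t)|}\int_0^t\!\!\int_{M_s}|A|^2\,\Phi\ ds\ \ge\ \frac{\Theta}{2}.
\end{equation}
In particular, $\displaystyle\limsup_{t\to T}\,(T-t)\int_{M_t}|A|^2\Phi\ge\Theta/2$.
\end{theorem}

Equality holds for the shrinking sphere. Theorem \ref{thm:flow} may be read as a regularity criterion with the optimal constant, which involves only the $L^2$ norm of $A$ at scales centered at a single point. The closest earlier results known to us are the blow-up rates for Type I singularities in \cite{LS} and Ecker's partial regularity theorem under integral curvature bounds \cite{E}.

Theorem \ref{thm:flow} is not obtained by applying Corollary \ref{cor:shrinker} to a tangent flow. A tangent flow need not be smooth, and it might be a hyperplane of multiplicity at least two, for which the gap theorem is empty. Ilmanen's multiplicity one conjecture asserts that higher multiplicity does not occur; it was proved for $n=2$ by Bamler and Kleiner \cite{BK}. We do not prove the conjecture in higher dimensions. What Theorem \ref{thm:flow} shows is that convergence to multiple hyperplanes requires a definite concentration of $|A|^2$. This has the following consequence.

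\begin{corollary}\label{cor:mult}
Let $(x_0,T)$ be a singular point of a closed embedded MCF in $\R^{n+1}$. Suppose that for some $p>2$,
\begin{equation}\label{eq:Lp}
\sup_{t<T}\,(T-t)^{\frac p2}\int_{M_t}|A|^p\,\Phi<\infty .
\end{equation}
Then some tangent flow at $(x_0,T)$ is not a hyperplane of any multiplicity.
\end{corollary}

Here $p$ may be far smaller than $n$, in which case \eqref{eq:Lp} permits catenoidal necks of arbitrarily small size.

\vspace{3mm}
The proofs have two ingredients. The first comes from the two-point maximum principle. Andrews \cite{An} and Andrews, Langford and McCoy \cite{ALM} showed that $\mu_+$ and $\mu_-$ are subsolutions of the linearized flow. Brendle \cite{B1,B2} found an additional gradient term in this inequality. That term degenerates where the hypersurface bends strongly away from the touching ball. Our observation is that the interior and exterior terms complement each other. As a result,
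\[
\rho=\frac{1}{\mu_++\mu_-}\qquad\text{satisfies}\qquad(\partial_t-\Delta)\rho\ge-|A|^2\rho
\]
along any closed embedded MCF, without any convexity assumption. The role of $\rho$ is similar to that of the separation function in \cite{BK}.

The second ingredient is the bound $\rho\le C\sqrt{T-t}$ near a singular point. We prove it by a version of Brakke's expanding hole argument \cite{Br}.

\section{Background and Preliminaries}

\subsection{Notation and conventions}
We write $\nabla$, $\operatorname{div}$ and $\Delta$ for the operators on $\Sigma$, and $v^T$ for the tangential part of a vector $v$. We take $A=\nabla\bn$, with eigenvalues $\kappa_i$ and trace $H$, so that $A$ is positive on a round sphere. Then
\begin{equation}\label{eq:basic}
\begin{gathered}
\Delta x=-H\bn,\qquad \Delta\bn=\nabla H-|A|^2\bn,\\
\Delta A=\nabla^2H+HA^2-|A|^2A .
\end{gathered}
\end{equation}
The function $h=\ip{x}{\bn}$ satisfies
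\begin{equation}\label{eq:h}
\nabla h=Ax^T,\qquad\nabla^2h=\nabla_{x^T}A+A-hA^2 .
\end{equation}
The operator $\cL=\Delta-\frac12\ip{x}{\nabla\cdot}$ is symmetric with respect to $\gw$. On a $\lambda$-hypersurface, \eqref{eq:basic} and \eqref{eq:h} give the Simons type identities (see \cite{G}, where $A$ has the opposite sign)
\begin{align}
\cL H&=\Big(\frac12-|A|^2\Big)H+\lambda|A|^2,\label{eq:LH}\\
\frac12\cL|A|^2&=|\nabla A|^2+\Big(\frac12-|A|^2\Big)|A|^2+\lambda\operatorname{tr}A^3.\label{eq:LA}
\end{align}

\subsection{Regularity of the ball curvatures}
A function is \emph{locally semiconvex} if, in local coordinates, it becomes convex after adding a smooth function. Such a function is locally Lipschitz and has a second order Taylor expansion almost everywhere. Its distributional Laplacian is at least its pointwise Laplacian; see \cite[Chapter 6]{EG}. This class is closed under sums and maxima, and under taking the logarithm of a positive function. Derivatives of semiconvex functions will always be understood pointwise.

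Write
\[
k(x,y)=\frac{2\ip{x-y}{\bn(x)}}{|x-y|^2},\qquad f=\mu_++\mu_- .
\]

\begin{lemma}\label{lem:semi}
The functions $\mu_\pm$ are finite and locally semiconvex, and $-\mu_-\le\kappa_i\le\mu_+$. For a smooth family of closed embedded hypersurfaces, they are locally semiconvex jointly in space and time. If $\Sigma$ is not a hyperplane, then $f>0$ everywhere.
\end{lemma}

\begin{proof}
Let $X$ parametrize $\Sigma$ near a given point, and take $x=X(p)$, $y=X(p+r\omega)$ with $|\omega|=1$. By Taylor's formula, the numerator and the denominator of $k$ are $r^2$ times smooth functions of $(p,r,\omega)$, and the second of these functions is positive. So $k$ is smooth in $(p,r,\omega)$. At $r=0$ it equals the normal curvature in the direction $\omega$, which gives the bounds on $\kappa_i$.

Since $\Sigma$ is properly embedded, the points $y$ outside a fixed neighborhood in $\Sigma$ stay a definite distance from $x$. For these, $k(\cdot,y)$ is uniformly bounded in $C^2$. Hence, locally, $\mu_\pm$ is the supremum of a family of functions that is bounded in $C^2$. Such a supremum is semiconvex. The same argument applies with a time parameter.

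Finally, if $f(x)=0$, then $\Sigma$ lies in its tangent plane at $x$.
\end{proof}

\subsection{Monotonicity and tangent flows}\label{sec:mono}
Along an MCF, $\partial_t$ denotes the derivative along the normal motion $\partial_tx=-H\bn$. Then
\[
(\partial_t-\Delta)x=0,\qquad(\partial_t-\Delta)|x|^2=-2n,\qquad\partial_t\bn=\nabla H .
\]
Let $\Phi$ be the backward heat kernel centered at any space-time point. Huisken's computation \cite{H} gives $(\partial_t+\Delta-H^2)\Phi\le0$ on $M_t$. Suppose that $u\ge0$ is locally Lipschitz in space-time and semiconvex on each $M_t$. Integrating by parts, we obtain
\begin{equation}\label{eq:huisken}
\int_{M_{t_2}}u\,\Phi-\int_{M_{t_1}}u\,\Phi\le\int_{t_1}^{t_2}\!\!\int_{M_t}\Phi\,(\partial_t-\Delta)u\ dt .
\end{equation}
In particular, $\int_{M_t}\Phi$ is nonincreasing. Also, if $\Lambda<\infty$ is the entropy of $M_0$ in the sense of \cite{CM}, then
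\begin{equation}\label{eq:entropy}
(4\pi s)^{-\frac n2}\int_{M_t}e^{-\frac{|x-y|^2}{4s}}\le\Lambda\qquad\text{for all }y,\ s>0,\ t\in[0,T).
\end{equation}

We will use two standard facts.
\begin{itemize}
\item If $(x_0,T)$ is singular, then $\Theta>1$; see \cite{W2}.
\item Let $\tau_j\to0$. A subsequence of the flows $\tau_j^{-1/2}(M_{T+\tau_jt}-x_0)$ converges, as Radon measures for each $t<0$, to $\sqrt{-t}\,V$. Here $V$ is an integral varifold with mean curvature vector $-x^\perp/2$ and $(4\pi)^{-n/2}\int\gw\,d\|V\|=\Theta$; see \cite{I,W1}. These limits are the \emph{tangent flows}.
\end{itemize}
By \eqref{eq:entropy}, integrals of polynomials against Gaussians pass to these limits.

\section{A Simons Type Inequality for the Ball Curvatures}

\subsection{One side}
The next lemma is essentially Brendle's computation \cite{B2}. We prove it in full, since we need it without convexity assumptions and with the gradient term in a particular form. Here $\Sigma$ is any properly embedded boundary, and we write $\mu=\mu_+$. Note that $\mu-A\ge0$.

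\begin{lemma}\label{lem:two}
Let $x\in\Sigma$ be a point where $\mu$ has a second order expansion. Then there are a vector $\zeta\in T_x\Sigma$ and a linear functional $D$ on $C^\infty(\Sigma)$ such that, at $x$,
\begin{equation}\label{eq:two}
\nabla\mu=(\mu-A)\zeta,\qquad\Delta\mu+|A|^2\mu\ge D[H]+2\ip{(\mu-A)\zeta}{\zeta},
\end{equation}
and the following hold.
\begin{itemize}
\item[(a)] $D[1]=\mu^2$.
\item[(b)] $D[h]=\mu+\ip{x}{\nabla\mu}$.
\item[(c)] If $\Sigma=M_t$ is a slice of an MCF with $t>0$, and $\mu$ is differentiable in time at $(x,t)$, then $D[H]=\partial_t\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\mu(x)=0$, then $\mu$ has a minimum there, and we take $\zeta=0$ and $D=0$. So assume that $\mu(x)>0$. Since $k(x,y)\to0$ as $|y|\to\infty$, either $\mu(x)=k(x,y)$ for some $y\ne x$, or $\mu(x)$ is the largest principal curvature. Let $e_i$ be an orthonormal basis of principal directions at $x$.

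\smallskip
\noindent\emph{Case 1: $\mu(x)=k(x,y)$ with $y\neq x$.}
Put $d=|x-y|$ and $\omega=(x-y)/d$, so that $\ip{x-y}{\bn(x)}=\mu d^2/2$. The open ball with center $x-\bn(x)/\mu$ and radius $1/\mu$ lies in $\Omega$, and it touches $\Sigma$ at $x$ and $y$. Therefore
\begin{equation}\label{eq:refl}
\bn(y)=\bn(x)-\mu\,(x-y)=\bn(x)-2\ip{\omega}{\bn(x)}\omega .
\end{equation}
It follows that the reflected vectors $e_i'=e_i-2\ip{\omega}{e_i}\omega$ form an orthonormal basis of $T_y\Sigma$.

The function
\[
Z(x',y')=\tfrac12\mu(x')|x'-y'|^2-\ip{x'-y'}{\bn(x')}
\]
is nonnegative on $\Sigma\times\Sigma$ and vanishes at $(x,y)$. Its first derivative in $x'$ vanishes there, which gives
\begin{equation}\label{eq:first}
\nabla\mu=(\mu-A)\zeta,\qquad\text{where }\ \zeta=-\frac{2}{d^2}(x-y)^T .
\end{equation}
By \eqref{eq:basic} and \eqref{eq:refl}, at $(x,y)$ we have
\begin{align*}
\Delta_{x'}Z&=\frac{d^2}{2}\big(\Delta\mu+|A|^2\mu-\mu^2H\big)+2\ip{\nabla\mu}{x-y}\\
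&\qquad+n\mu-H-\ip{x-y}{\nabla H},\\
\Delta_{y'}Z&=n\mu-H(y),
\end{align*}
where quantities without an argument are evaluated at $x$. The mixed derivative in the directions $e_i$ at $x$ and $e_i'$ at $y$ is
\[
-\nabla_i\mu\,\ip{x-y}{e_i'}-(\mu-\kappa_i)\ip{e_i}{e_i'}=-(\mu-\kappa_i).
\]
Here we used \eqref{eq:first} together with $\ip{x-y}{e_i'}=-\ip{x-y}{e_i}$ and $\ip{e_i}{e_i'}=1-2\ip{\omega}{e_i}^2$.

The Hessian of $Z$ at $(x,y)$ is nonnegative. Summing it over the vectors $(e_i,e_i')$ gives
\[
\Delta_{x'}Z+\Delta_{y'}Z-2(n\mu-H)\ge0 .
\]
Since $2\ip{\nabla\mu}{x-y}=-d^2\ip{(\mu-A)\zeta}{\zeta}$, this is \eqref{eq:two} with
\[
D[F]=\mu^2F(x)+\frac{2}{d^2}\Big(F(y)-F(x)+\ip{x-y}{\nabla F(x)}\Big).
\]

Property (a) is clear. For (b), \eqref{eq:refl} gives
\[
h(y)-h(x)=\frac{d^2}{2}\big(\mu-\mu^2h(x)\big)-\mu\ip{x-y}{x^T}.
\]
Hence, by \eqref{eq:h} and \eqref{eq:first},
\[
D[h]=\mu-\frac{2}{d^2}\ip{(\mu-A)(x-y)^T}{x^T}=\mu+\ip{x}{\nabla\mu}.
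\]
For (c), let $x$ and $y$ move with the flow. Then $\mu\ge k(x,y)$ at all times, with equality at time $t$. So, by \eqref{eq:refl},
\begin{align*}
\partial_t\mu=\partial_tk&=\frac{2}{d^2}\Big(\ip{H(y)\bn(y)-H\bn}{\bn-\mu(x-y)}+\ip{x-y}{\nabla H}\Big)\\
&=D[H].
\end{align*}

\smallskip
\noindent\emph{Case 2: $\mu(x)=\kappa_1$.}
For any local unit tangent field $V$ with $V(x)=e_1$, the function $\mu-A(V,V)$ has a zero minimum at $x$. In particular, $\nabla_l\mu=(\nabla_lA)(e_1,e_1)$.

Let $E$ be the eigenspace of $\kappa_1$, and let $\gamma$ be a geodesic from $x$ with unit initial velocity $v\in E$. Taylor expansion gives
\[
k(x,\gamma(s))=\mu+\frac s3(\nabla_vA)(v,v)+O(s^2).
\]
The left side is at most $\mu$ for both signs of $s$, so $(\nabla_vA)(v,v)=0$. By the Codazzi equations and polarization, $\nabla A$ vanishes on $E\times E\times E$. Hence $\nabla\mu\perp E$, and there is a vector $\zeta\perp E$ with $\nabla\mu=(\mu-A)\zeta$.

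Now choose $V$ so that, at $x$, $\nabla_1V=\zeta$ and $\nabla_jV=0$ for $j>1$. Then $\ip{\Delta V}{e_1}=-|\zeta|^2$. Using the Codazzi equations and \eqref{eq:basic}, we find
\begin{align*}
\Delta\mu\ge\Delta\big(A(V,V)\big)&=(\Delta A)(e_1,e_1)+4\ip{\nabla\mu}{\zeta}-2\ip{(\mu-A)\zeta}{\zeta}\\
&=\nabla^2H(e_1,e_1)+\mu^2H-|A|^2\mu+2\ip{(\mu-A)\zeta}{\zeta}.
\end{align*}
This is \eqref{eq:two} with $D[F]=\nabla^2F(e_1,e_1)+\mu^2F(x)$.

Again (a) is clear, and (b) follows from \eqref{eq:h}. For (c), recall that $\partial_tg=-2HA$ and $\partial_tA=\nabla^2H-HA^2$. Keep $e_1$ fixed in the parametrization. Then $\mu\ge A(e_1,e_1)/g(e_1,e_1)$ at all times, with equality at time $t$, and the time derivative of this quotient is $D[H]$.
\end{proof}

\subsection{Both sides}
Reversing the normal interchanges $\mu_+$ and $\mu_-$ and changes the signs of $A$, $H$ and $\lambda$. So Lemma \ref{lem:two} also applies to $\mu_-$. Write
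\[
P_\pm=\mu_\pm\mp A\ge0,\qquad\nabla\mu_\pm=P_\pm\zeta_\pm,\qquad G_\pm=\ip{P_\pm\zeta_\pm}{\zeta_\pm}\ge0 .
\]
The key point is that $P_++P_-=f\cdot\mathrm{Id}$. For any tangent vector $\xi$, the inequality $\ip{P_\pm(\zeta_\pm-\xi)}{\zeta_\pm-\xi}\ge0$ says that
\[
G_\pm\ge2\ip{\nabla\mu_\pm}{\xi}-\ip{P_\pm\xi}{\xi}.
\]
Where $f>0$, we add these two inequalities and take $\xi=\nabla f/f$. This gives
\begin{equation}\label{eq:CS}
G_++G_-\ge\frac{|\nabla f|^2}{f}.
\end{equation}

\begin{proposition}\label{prop:key}
Let $w=\log f$.
\begin{itemize}
\item[(1)] On a properly embedded $\lambda$-hypersurface which is not a hyperplane, almost everywhere,
\begin{gather}
\cL\mu_\pm+\Big(|A|^2-\frac12\mp\lambda\mu_\pm\Big)\mu_\pm\ge2G_\pm,\label{eq:pm}\\
\cL w+q\ge|\nabla w|^2.\label{eq:w}
\end{gather}
\item[(2)] Along a closed embedded MCF, almost everywhere,
\begin{equation}\label{eq:wflow}
(\partial_t-\Delta)w\le|A|^2-|\nabla w|^2 .
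\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
In case (1) we have $H=h/2+\lambda$. By (a) and (b) of Lemma \ref{lem:two},
\[
D[H]=\frac{\mu_+}{2}+\frac12\ip{x}{\nabla\mu_+}+\lambda\mu_+^2 .
\]
This gives \eqref{eq:pm} for $\mu_+$, and reversing the normal gives it for $\mu_-$. Add the two inequalities and use $\mu_+^2-\mu_-^2=(\mu_+-\mu_-)f$ and \eqref{eq:CS}. We get
\[
\cL f+qf\ge\frac{2|\nabla f|^2}{f},
\]
which is \eqref{eq:w}.

In case (2), property (c) gives $(\partial_t-\Delta)\mu_\pm\le|A|^2\mu_\pm-2G_\pm$. Adding these and using \eqref{eq:CS} gives \eqref{eq:wflow}.
\end{proof}

Inequality \eqref{eq:wflow} is equivalent to the inequality for $\rho=e^{-w}$ stated in the introduction.

\section{Gap Theorems for $\lambda$-hypersurfaces}

\subsection{Proofs of Theorems \ref{thm:spec} and \ref{thm:gap}}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
By Lemma \ref{lem:semi}, $w$ is locally semiconvex. So \eqref{eq:w} holds in the sense of distributions. Testing it against $\phi^2\gw$ gives
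\begin{equation}\label{eq:test}
\int_\Sigma q\,\phi^2\gw\ge\int_\Sigma\big(\phi^2|\nabla w|^2+2\phi\ip{\nabla\phi}{\nabla w}\big)\gw .
\end{equation}
The expression in parentheses on the right equals $|\phi\nabla w+\nabla\phi|^2-|\nabla\phi|^2$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $\phi_j=\min\{1,(j+1-|x|)^+\}$. By the volume growth, $\int|\nabla\phi_j|^2\gw\to0$. By \eqref{eq:test},
\[
\int_\Sigma\Big(q^-+\frac12|\nabla w|^2\Big)\phi_j^2\,\gw\le\int_\Sigma\big(q^+\phi_j^2+2|\nabla\phi_j|^2\big)\gw .
\]
Letting $j\to\infty$, we see that $q\,\gw$ is integrable and that
\[
\int_\Sigma q\,\gw\ge\frac12\int_\Sigma|\nabla w|^2\gw\ge0 .
\]
We have already seen that $q\equiv0$ on generalized cylinders.

Conversely, suppose that $\int q\,\gw=0$. Then $f$ is constant, and the sum of the two inequalities \eqref{eq:pm} reads $qf\ge2(G_++G_-)\ge0$. Hence $q=0$ and $G_\pm=0$ almost everywhere. Since $P_\pm\ge0$, this gives $\nabla\mu_\pm=P_\pm\zeta_\pm=0$, so $\mu_+$ and $\mu_-$ are constant. The left sides of \eqref{eq:pm} are nonnegative and their sum is zero. Therefore
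\begin{equation}\label{eq:each}
\Big(|A|^2-\frac12\mp\lambda\mu_\pm\Big)\mu_\pm=0 .
\end{equation}
We claim that $\nabla A=0$.

If $\lambda=0$, then $|A|^2\equiv1/2$, and the claim follows from \eqref{eq:LA}.

Suppose that $\lambda\ne0$. If both $\mu_+$ and $\mu_-$ were positive, then \eqref{eq:each} would give $\lambda(\mu_++\mu_-)=0$, which is impossible. After reversing the normal if necessary, we may assume that $\mu_-=0$ and $\mu_+=c>0$. Then $0\le\kappa_i\le c$ and $|A|^2=1/2+\lambda c$. So \eqref{eq:LH} and \eqref{eq:LA} become
\[
\cL H=-\lambda\sum_i\kappa_i(c-\kappa_i),\qquad|\nabla A|^2=\lambda\sum_i\kappa_i^2(c-\kappa_i).
\]
By \eqref{eq:h}, $|\nabla H|\le c|x|/2$. Integrating the first identity against $\phi_j\gw$ and letting $j\to\infty$ shows that each $\kappa_i$ equals $0$ or $c$. The second identity then proves the claim.

By Lawson's classification \cite[Theorem 4]{La}, a complete connected hypersurface with $\nabla A=0$ is a product of a round sphere and a Euclidean space. Since $H$ is constant, so is $\ip{x}{\bn}$. Hence the sphere factor is centered at the origin, and $\Sigma$ is a generalized cylinder.
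\end{proof}

\subsection{Self-shrinkers}

\begin{proof}[Proof of Corollary \ref{cor:shrinker}]
Part (1) is trivial if $\int|A|^2\gw=\infty$. Otherwise it is Theorem \ref{thm:gap} with $\lambda=0$.

By \cite{CM,CIMW}, the round sphere has the least Gaussian area among closed embedded self-shrinkers. Since $|A|^2=1/2$ on that sphere, (2) follows from (1).

For (3), recall that $\cL|x|^2=2n-|x|^2$. At a minimum of $|x|$ this gives $|x|^2\le2n$, so $\Sigma$ meets $B_R$. Let $\phi=(R^2-|x|^2)^+$. Since $R^2\ge2n$, we have $2n-|x|^2\le2n\phi/R^2$. Therefore
\[
\int_\Sigma|\nabla\phi|^2\gw=\int_\Sigma\phi\,(2n-|x|^2)\gw\le\frac{2n}{R^2}\int_\Sigma\phi^2\gw .
\]
Theorem \ref{thm:spec} now gives
\[
\int_\Sigma\Big(|A|^2-\frac12+\frac{2n}{R^2}\Big)\phi^2\gw\ge0,
\]
and (3) follows.
\end{proof}

\begin{remark}\label{rem:AL}
On a closed immersed $\lambda$-hypersurface with $H>0$, dividing \eqref{eq:LH} by $H$ and integrating gives
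\begin{equation}\label{eq:logH}
\int_\Sigma\Big(|A|^2-\frac12-\lambda\frac{|A|^2}{H}\Big)\gw=-\int_\Sigma|\nabla\log H|^2\gw .
\end{equation}
So the Gaussian average of $|A|^2$ is strictly less than $1/2$ on the non-round Abresch--Langer curves \cite{AL}, and on their products with $\R^{n-1}$. Thus Corollary \ref{cor:shrinker}(1) and Theorem \ref{thm:flow} fail without embeddedness.

If $\Sigma$ is closed, embedded and strictly convex, then $\mu_-=0$ and $\mu_+\ge|A|^2/H$. For $\lambda\ge0$, \eqref{eq:logH} forces equality in Theorem \ref{thm:gap}, so $\Sigma$ is a round sphere. This gives a new proof of the closed case of the classification of $\lambda$-curves in \cite{G}, and of its extension to convex hypersurfaces in \cite{He}.
\end{remark}

\section{Singularities of Embedded Mean Curvature Flow}

In this section, $M_t$ is a closed embedded MCF on $[0,T)$, and $\Lambda$ is as in \eqref{eq:entropy}. The letter $C$ denotes constants depending only on $n$.

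\subsection{A lower bound for the ball curvatures}
If $f$ is small at a point, then two large balls on opposite sides of the hypersurface touch there. Other sheets may still come close, as long as they have a hole near that point. The next lemma, a variant of Brakke's expanding hole lemma \cite{Br}, shows that only one sheet is seen at later times.

\begin{lemma}\label{lem:hole}
Let $x_1\in M_{t_1}$ and $\delta=f(x_1,t_1)$. Put $y=x-x_1$ and $z=\ip{y}{e}$, where $e$ is the unit normal to $M_{t_1}$ at $x_1$. Then, for $0<s<T-t_1$,
\begin{gather}
|z|\le\frac\delta2\big(|y|^2+2ns\big)\quad\text{on }M_{t_1+s},\label{eq:height}\\
\int_{M_{t_1+s}}(4\pi s)^{-\frac n2}e^{-\frac{|y|^2}{4s}}\le1+C\Lambda\delta^2s .\label{eq:mass}
\end{gather}
\end{lemma}

\begin{proof}
At $s=0$, \eqref{eq:height} follows from \eqref{eq:mu}. The functions $z$ and $|y|^2+2ns$ both solve the heat equation along the flow. So \eqref{eq:height} is preserved, by the maximum principle.

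Let $\Psi$ be the integrand in \eqref{eq:mass}, and let $F(s)$ be the integral. Since the flow is smooth and embedded, $F(s)\to1$ as $s\to0$. At a fixed point of space,
\[
\frac{\partial\Psi}{\partial s}=-\frac{1}{2s}\operatorname{div}(y\Psi)+\frac{\ip{y}{\bn}^2}{4s^2}\Psi,
\]
where the divergence is taken along $M_{t_1+s}$. The motion of the hypersurface contributes $\big(H\ip{y}{\bn}/(2s)-H^2\big)\Psi$ to the integrand of $F'$. Since $\int\operatorname{div}(y\Psi)=\int H\ip{y}{\bn}\Psi$, the terms linear in $H$ cancel. Thus
\begin{equation}\label{eq:Fprime}
\begin{split}
F'(s)&=\int_{M_{t_1+s}}\Big(\frac{\ip{y}{\bn}^2}{4s^2}-H^2\Big)\Psi\\
&\le\frac{1}{2s^2}\int_{M_{t_1+s}}\big(z^2+|y|^2|\nabla z|^2\big)\Psi .
\end{split}
\end{equation}
Here we used $|\ip{y}{\bn}|\le|z|+|y||\nabla z|$, which holds because the component of $\bn$ orthogonal to $e$ has length $|\nabla z|$.

Fix $r>0$ with $2r<T-t_1$, and let $\widehat\Phi$ be the backward heat kernel centered at $(x_1,t_1+5r)$. For $s\in[r,2r]$, we have $(1+|y|^2/r)\Psi\le C\widehat\Phi$. For the same $s$, \eqref{eq:height} and \eqref{eq:entropy} give
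\[
\int_{M_{t_1+s}}z^2\,\widehat\Phi\le C\Lambda\delta^2r^2 .
\]
Since $(\partial_t-\Delta)z^2=-2|\nabla z|^2$, it follows from \eqref{eq:huisken} that
\[
\int_r^{2r}\!\!\int_{M_{t_1+s}}|\nabla z|^2\,\widehat\Phi\ ds\le C\Lambda\delta^2r^2 .
\]
Substituting these bounds in \eqref{eq:Fprime} gives $F(2r)-F(r)\le C\Lambda\delta^2r$. Summing over $r=s/2,s/4,\dots$ proves \eqref{eq:mass}.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $(x_0,T)$ be singular. For each $R>0$, there are $\delta>0$ and $t_R<T$ such that
\[
\sqrt{T-t}\ f>\delta\quad\text{on }M_t\cap B_{R\sqrt{T-t}}(x_0),\qquad\text{for all }t\in[t_R,T).
\]
\end{proposition}

\begin{proof}
Suppose not. Then there are times $t_j\to T$ and points $x_j\in M_{t_j}$ with
\[
|x_j-x_0|\le R\sqrt{\tau_j},\qquad\sqrt{\tau_j}\,f(x_j,t_j)\to0,
\]
where $\tau_j=T-t_j$. Rescale about $(x_0,T)$ so that $t_j$ becomes the time $-1$. After passing to a subsequence, the flows converge to a tangent flow $\sqrt{-t}\,V$, the rescaled points converge to a point $x_\infty$, and their normals converge to a unit vector $e$.

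By \eqref{eq:height}, for every $t\in(-1,0)$ the support of $\sqrt{-t}\,V$ lies in the hyperplane $\Pi$ through $x_\infty$ orthogonal to $e$. These supports are nonempty and are dilates of one another, so $0\in\Pi$. Hence $x^\perp=0$ on $V$, and $V$ is stationary. By the constancy theorem, $V$ is $\Pi$ with constant multiplicity, and this multiplicity must be $\Theta$.

Now apply \eqref{eq:mass} to the rescaled flows with $s=1/2$. Since $x_\infty\in\Pi$, the left side converges to $\Theta$, while the right side converges to $1$. This contradicts $\Theta>1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flow}}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Fix $R>0$, and take $\delta$ and $t_R$ from Proposition \ref{prop:lower}. Define
\[
u=\max\Big\{0,\ \log\frac{\sqrt{T-t}\ f}{\delta}\Big\}.
\]
By Lemma \ref{lem:semi}, $u$ is locally semiconvex in space-time. At almost every point where $u=0$, we have $\partial_tu=0$ and $\Delta u\ge0$, because $u$ has a minimum there. Together with \eqref{eq:wflow}, this gives
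\[
(\partial_t-\Delta)u\le|A|^2-\frac{\mathbf 1_{\{u>0\}}}{2(T-t)}\qquad\text{almost everywhere.}
\]
For $t\ge t_R$, the set $\{u>0\}$ contains $M_t\cap B_{R\sqrt{T-t}}(x_0)$. So monotonicity and \eqref{eq:entropy} give
\[
\int_{M_t\cap\{u>0\}}\Phi\ge\Theta-2^{\frac n2}\Lambda e^{-\frac{R^2}{8}} .
\]
Apply \eqref{eq:huisken} on $[t_R,t]$. Since $u\ge0$, we obtain
\[
\int_{t_R}^t\!\int_{M_s}|A|^2\Phi\ ds\ge\frac12\Big(\Theta-2^{\frac n2}\Lambda e^{-\frac{R^2}{8}}\Big)\log\frac{T-t_R}{T-t}-\int_{M_{t_R}}u\,\Phi .
\]
Divide by $|\log(T-t)|$ and let $t\to T$. Then let $R\to\infty$. This proves \eqref{eq:flow}, and the last assertion of the theorem follows at once.
\end{proof}

\subsection{Hyperplanes with multiplicity}

\begin{proof}[Proof of Corollary \ref{cor:mult}]
Suppose that every tangent flow at $(x_0,T)$ is a hyperplane with some multiplicity. We claim that
\begin{equation}\label{eq:vanish}
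\int_{T-\tau}^{T-\tau/2}\!\!\int_{M_t}|A|^2\Phi\ dt\longrightarrow0\qquad\text{as }\tau\to0 .
\end{equation}
Summing over dyadic values of $\tau$ then shows that the left side of \eqref{eq:flow} is zero, which contradicts Theorem \ref{thm:flow}.

The integral in \eqref{eq:vanish} is scale invariant. Given $\tau_j\to0$, let $M^j_t$ be the rescaled flows of Section \ref{sec:mono}, and let $\Phi$ now be centered at the space-time origin. After passing to a subsequence, $M^j_t$ converges to a multiple of a hyperplane $e^\perp$. Put
\[
z=\ip{x}{e},\qquad\theta=|\nabla z|^2=1-\ip{\bn}{e}^2 .
\]
Then $\int_{M^j_{-2}}z^2\Phi\to0$. Applying \eqref{eq:huisken} to $z^2$ gives
\begin{equation}\label{eq:tilt}
\int_{-2}^{-1/2}\!\!\int_{M^j_t}\theta\,\Phi\ dt\longrightarrow0 .
\end{equation}
In particular, there are times $s_j\in[-2,-1]$ with $\int_{M^j_{s_j}}\theta\,\Phi\to0$.

We have $(\partial_t-\Delta)\bn=|A|^2\bn$ and $|\nabla\ip{\bn}{e}|^2\le|A|^2\theta$. Therefore
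\[
(\partial_t-\Delta)\theta\le-2|A|^2+4|A|^2\theta .
\]
By \eqref{eq:huisken} again,
\[
2\int_{-1}^{-1/2}\!\!\int_{M^j_t}|A|^2\Phi\ dt\le\int_{M^j_{s_j}}\theta\,\Phi+4\int_{-2}^{-1/2}\!\!\int_{M^j_t}|A|^2\theta\,\Phi\ dt .
\]
Since $0\le\theta\le1$, the last term tends to zero by H\"older's inequality, \eqref{eq:Lp} and \eqref{eq:tilt}. This proves \eqref{eq:vanish}.
\end{proof}

\end{document}
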